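\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Proof of antiferromagnetism coexisting with condensation in a bosonic mixture of heavy (Rb) and light (K) atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a half-filled mixture of heavy (Rb) and light (K) hard-core bosons on the square or cubic lattice has antiferromagnetic (AF) long-range order at every strength $U$ of the on-site repulsion, if the Rb tunneling and the temperature are small. At weak coupling both may be as large as a constant times $J(U/J)^{2+\alpha}$, where $J$ is the K tunneling and $\alpha>0$ is arbitrarily small. The Rb atoms form a gapped Mott insulator. For moderate $U$ the K atoms are at the same time Bose condensed, in the ground state in two dimensions and at low temperature in three. This phase was known only from numerical and mean-field work, since earlier proofs of the AF order required large $U$. We also bound the density of AF defects for soft-core atoms in a trap.
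\end{abstract}

\maketitle

Atoms in optical lattices realize Hubbard models with adjustable parameters~\cite{Bloch}. With two bosonic species, contact interactions alone can produce magnetic order~\cite{Kuklov,Altman}. The simplest example is the antiferromagnetic (AF) or checkerboard state, in which the two species prefer opposite sublattices. Superexchange explains this state when both species are localized. The problem is harder when one of them is a gapless condensate.

Mixtures of $^{87}$Rb and $^{41}$K, which have unequal tunneling rates and a tunable repulsion~\cite{Catani}, are natural candidates for the second situation. Shrestha~\cite{Shrestha} found, in a decoupling mean-field calculation for a trapped mixture, an AF state with Mott-insulating Rb and superfluid K. A checkerboard with a superfluid light species also appears in Monte Carlo simulations of the half-filled hard-core model~\cite{Soyler} and in dynamical mean-field theory~\cite{Hubener}. The mean-field evidence is disputed: later Monte Carlo work found AF order in a trap for hard or nearly hard cores, but its preliminary runs gave phase separation at the parameters of Ref.~\cite{Shrestha} (see Ref.~\cite{Guglielmino}).

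Rigorous results have treated the two orders separately. Kennedy and Lieb~\cite{KL} proved checkerboard order at all couplings when the heavy particles are static and the light ones are free fermions. For light hard-core bosons, Gruber {\it et al.}~\cite{Gruber} obtained the checkerboard by a strong-coupling expansion, and noted that reflection positivity makes it a ground state at all couplings. The closest work is that of Macris and Piguet~\cite{MP}, who let the heavy particles tunnel. For hard-core bosons they proved checkerboard order at strong coupling and off-diagonal order at weak coupling. Aizenman {\it et al.}~\cite{ALSSY} proved condensation in a checkerboard potential imposed from outside. To our knowledge there has been no proof that the checkerboard forms spontaneously in the presence of the condensate.

In this paper we give such a proof. We establish the AF order and the Mott character of Rb at every nonzero repulsion, including the range in which K condenses. The new ingredient is a strict form of the reflection inequality, which bounds the energy of a defect from below without any gap in the K spectrum. It rests on the fact that the density difference across a bond can be read off from the hops on that bond alone.

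We work with the Hamiltonian
\begin{align}
H={}&-\sum_{\av{x,y}}\big(Ja_x^\dag a_y+J'b_x^\dag b_y+\text{h.c.}\big)\nonumber\\
&+\sum_x\Big[U(n_x-\hf)(\nu_x-\hf)+v_xn_x+v'_x\nu_x\nonumber\\
&\quad+\frac{U_{\rm K}}2n_x(n_x-1)+\frac{U_{\rm Rb}}2\nu_x(\nu_x-1)\Big]
\label{H}
\end{align}
in dimension $d=2$ or $3$. Here $n_x=a_x^\dag a_x$ counts K atoms, $\nu_x=b_x^\dag b_x$ counts Rb atoms, $J,U>0$ and $J'\ge0$. The terms $v,v'$ contain the trap and the chemical potentials.

Except in statement (iv) below we take hard cores ($U_{\rm K}=U_{\rm Rb}=\infty$) and $v=v'=0$, on a torus $\Lambda$ whose side $L\ge8$ is a multiple of 4. Averages refer to the grand-canonical state at temperature $T=1/\beta$, and $T=0$ means $\beta\to\infty$ at fixed $L$. Both mean densities are $\hf$ by particle-hole symmetry. With $(-1)^x=\pm1$ on the two sublattices, put
\[
s_x=(-1)^x(2\nu_x-1),\qquad \sigma_x=(-1)^x(2n_x-1).
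\]
A bond is a {\it defect} if $\nu_x+\nu_y\ne1$, which for hard cores means $s_x\ne s_y$. Fix any $\alpha\in(0,1]$ and define
\beq
u=\frac U{J+U},\qquad \kappa=\frac{J^2}{J+U}\,u^{2+\alpha}.
\eeq
The letters $c,C$ denote positive constants that depend only on $d$ and $\alpha$ and may change from line to line.

Our main result is that there is $\rho_0=\rho_0(d,\alpha)>0$ such that statements (i) and (ii) hold for all $J,U,L$ whenever
\beq
J'\le\rho\kappa,\qquad T\le\rho\kappa,\qquad 0<\rho\le\rho_0 .
\label{regime}
\eeq

(i) There is AF long-range order. For all $x,y$,
\beq
\av{s_xs_y}\ge1-C\rho^{1/3}\ge\hf .
\label{AF}
\eeq
The K density is also staggered once $\rho$ is small compared with $u^3$, since
\beq
\Big\langle\Big(|\Lambda|^{-1}\sum_x\sigma_x\Big)^2\Big\rangle^{1/2}\ge cu-C\rho^{1/3}.
\label{AFK}
\eeq

(ii) The Rb atoms form a Mott insulator. If ${\cal E}_q$ is the lowest energy with $|\Lambda|/2+q$ of them, then
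\beq
0\le\av{b_x^\dag b_y}\le Ce^{-|x-y|},\qquad {\cal E}_q\ge{\cal E}_0+c\kappa|q| .
\label{Mott}
\eeq

Two further statements do not need Eq.~(\ref{regime}).

(iii) Let $d=2$, $U\le J/4$, $T=0$, or let $d=3$, $U\le2J$, $T\le J/20$. Then for every $J'$ the K atoms condense:
\beq
\liminf_{L\to\infty}|\Lambda|^{-2}\sum_{x,y}\av{a_x^\dag a_y}\ge\frac1{500}.
\label{BEC}
\eeq

(iv) Take the full model (\ref{H}) in any finite box, with $U_{\rm K},U_{\rm Rb}\ge(J+U)/\zeta$ and $v,v'\ge-\eta$, where $\zeta\le1$ and $J',\eta\le J$. Suppose that $|v|,|v'|\le\eta$ on a cube $Q$ whose side $\ell\ge8$ is a multiple of 4. In every grand-canonical ground state, the expected fraction of defects among the bonds of $Q$ is at most
\beq
\frac C\kappa\Big[J'+\eta+\frac J\ell+(J+U)\sqrt\zeta\Big].
\label{trap}
\eeq

Statements (i)--(iii) hold simultaneously in a region of parameters with $J'>0$, and this establishes the AF phase with insulating Rb and condensed K. Statement (iii) is an explicit version of the condensation results of Refs.~\cite{MP,ALSSY}, and we claim no novelty for its method.

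We begin with the world-line representation. Expansion in the tunneling terms writes $Z={\rm Tr}\,e^{-\beta H}$ as an integral over histories, that is, $\beta$-periodic trajectories of the occupation numbers. The weight of a history has a factor $J\,d\tau$ for each K hop, a factor $J'd\tau$ for each Rb hop, and the factor $\exp[-U\int\sum_x(n_x-\hf)(\nu_x-\hf)\,d\tau]$.

Cut the torus into equal halves by two parallel planes that bisect bonds. Let $\omega$ record the bond, time, species and direction of each hop across the cut, and let $d\omega$ contain the factors of these hops. At fixed $\omega$ the weight factorizes over the halves. Let $\Theta$ be the mirror reflection combined with $n\to1-n$ and $\nu\to1-\nu$. It acts on $s$ and $\sigma$ as a plain reflection and preserves the weight. It also preserves $\omega$, because each of its two operations reverses a crossing hop. For real functions $F,F'$ of the trajectories in one half we therefore have
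\beq
Z\av{F\,\Theta F'}=\int d\omega\,W_F(\omega)W_{F'}(\omega),
\label{RP}
\eeq
where $W_F(\omega)$ is the weighted integral of $F$ over the histories of that half compatible with $\omega$. This is reflection positivity~\cite{FL,MP,ALSSY}. It holds also for reflections of imaginary time, as one sees by fixing the occupations at the two reflection times.

Tile $\Lambda$ by dimers, obtained by translating one bond by even steps along its direction and by arbitrary steps across it. There are $2d$ such tilings, and each bond belongs to exactly one. Divide $[0,\beta]$ into an even number $M$ of slabs of duration $\tau_0$. A {\it cell} is a dimer during a slab, so there are ${\cal M}=M|\Lambda|/2$ cells. Assign to each cell $j$ an event $A_j$ concerning its trajectories. Reflection positivity implies the chessboard estimate~\cite{FL}
\beq
Z\Big[\bigcap_jA_j\Big]\le\prod_jZ[A_j^*]^{1/{\cal M}}.
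\label{chess}
\eeq
Here $Z[\cdot]$ is the total weight of an event, and $A^*$ is the event that every cell carries the reflected copy of $A$.

We first set $J'=0$. For fixed $s$ the K atoms then move in the potential $V_x=(U/2)(-1)^xs_x$, coupled to $n_x-\hf$. Let $E(s)$ be their ground-state energy. Write $E_{\rm cb}$ for its value on a checkerboard, $s\equiv\pm1$. Write $E_{\rm st}$ for its value on the {\it stripe}, where $s_x=1$ for $x_1\equiv0,1\pmod4$ and $s_x=-1$ otherwise. Put $g=(E_{\rm st}-E_{\rm cb})/|\Lambda|$. Repeated reflection turns a defect dimer into a stripe and any other dimer into a checkerboard. As $\beta\to\infty$, Eq.~(\ref{chess}) gives
\beq
E(s)\ge E_{\rm cb}+2gD(s),
\label{static}
\eeq
where $D(s)$ counts the defects in the chosen tiling. The central estimate of this paper is
\beq
g\ge c\kappa ,
\label{key}
\eeq
and we prove it in three steps.

The first step shows that the stripe polarizes the K atoms. Translations and reflections, combined where needed with $n\to1-n$, give symmetries of the stripe Hamiltonian that act transitively on the sites. Hence $\av{n_x-\hf}=-m_\beta\,{\rm sgn}V_x$ for a single number $m_\beta$, whose limit as $\beta\to\infty$ we call $m$. If $E_{\rm fr}$ is the ground-state energy at $V=0$, then $E_{\rm st}\ge E_{\rm fr}-Um|\Lambda|/2$.

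For an upper bound on $E_{\rm st}$, start from the $T=0$ state at $V=0$. Its density is uniform, and comparison with a product state gives $\av{a_x^\dag a_y+\text{h.c.}}\ge\hf$ on every bond. Pair the sites into dimers with $V_x=-V_y=U/2$ and apply $e^{\theta G}$, where $G$ is the sum of $a_y^\dag a_x-a_x^\dag a_y$ over these dimers and $0\le\theta\le\pi/4$. This transforms $n_x-n_y$ into
\[
(n_x-n_y)\cos2\theta-(a_x^\dag a_y+\text{h.c.})\sin2\theta ,
\]
so the potential energy becomes at most $-U\theta|\Lambda|/8$. The kinetic energy has no first-order change. Each bond meets at most two dimers, so its double commutator with $G$ has norm at most $16J$, and the kinetic energy rises by at most $8dJ\theta^2|\Lambda|$. The choice $\theta=u/(128d)$ gives
\beq
E_{\rm fr}-E_{\rm st}\ge\hf m_0Uu|\Lambda|,\qquad m\ge m_0u,
\label{pol}
\eeq
with $m_0=1/(1024d)$.

The second step measures a density difference by counting hops. The idea is that a rapid excursion across a bond and back must start from the occupied end. Fix an integer $r\ge3+1/\alpha$. Let $\varphi$ be the polynomial of degree at most $r$ such that
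\beq
\int_0^1\varphi(z)f(z)\,dz=f(0)
\label{phi}
\eeq
for all polynomials $f$ of degree at most $r$. Let $\cal B$ be a set of oriented bonds $(x,y)$ at mutual distance greater than $2r$. Take $\beta$ to be a multiple of a time $\delta\le1/(J+U)$, and divide $[0,\beta]$ into windows of length $\delta$. A {\it slot} is a bond of $\cal B$ during a window, so there are ${\cal N}=|{\cal B}|\beta/\delta$ slots.

For each slot define
\beq
\xi=\sum\pm\varphi(\Delta\tau/\delta),\qquad Y=\xi-p(\bar n_x-\bar n_y),
\eeq
where $p=(J\delta)^2$ and the bar is the time average over the window. The sum runs over all pairs of oppositely directed hops in the slot, $\Delta\tau>0$ is their separation, and the sign is $+$ if the earlier hop goes from $x$ to $y$. We set $\xi=0$ if the slot has more than $r$ hops. We claim that, in any static potential with $|V_x|\le U/2$ and for $|\gamma|\le1$,
\beq
\ln\av{e^{\gamma\sum Y}}\le C_1p|\gamma|\big[|\gamma|+U\delta+(J\delta)^{r-3}\big]{\cal N}.
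\label{count}
\eeq
The sum is over slots, and $C_1$ depends only on $d$ and $r$.

To prove this, mark in each window the bonds on which a hop occurs. The {\it cluster} of a slot consists of $x$, $y$ and all sites joined to them by marked bonds. Let $h$ be the number of hops in the cluster during the window, and call the slot small if $h\le r$. A small cluster has at most $r+2$ sites and lies within distance $r$ of its bond. It is therefore disjoint from the clusters of all other slots of that window.

Condition on the set of small slots, on their clusters, and on the history outside these clusters, including the occupations at the ends of all windows. This fixes $Y$ for the slots that are not small. No hop leaves a cluster and the potential acts on single sites, so the histories inside the small clusters are conditionally independent. Each ranges over the sequences of at most $r$ hops that have the prescribed initial and final occupations and connect every site of the cluster to $x$ or $y$.

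Suppose for the moment that $V=0$ in one such cluster. Take a sequence of $h$ hops and two of its hops with $l$ others between them. Integration over the ordered times at fixed $z=\Delta\tau/\delta$ leaves the weight
\[
(J\delta)^h\,\frac{z^l(1-z)^{h-1-l}}{l!\,(h-1-l)!}\,dz .
\]
By Eq.~(\ref{phi}), only consecutive pairs ($l=0$) contribute to the integral of $\xi$, and each contributes $\pm(J\delta)^h/(h-1)!$.

On the other hand, a sequence of $h-2$ hops divides the window into $h-1$ intervals. Each interval contributes $(n_x-n_y)(J\delta)^h/(h-1)!$ to the integral of $p(\bar n_x-\bar n_y)$. A consecutive pair of sign $\pm$ can be inserted into an interval exactly when $n_x-n_y=\pm1$ there. Inserting or deleting such a pair changes neither the cluster nor the initial and final occupations. The two contributions thus cancel term by term, and
\[
Y_0=\xi-p(\bar n_x-\bar n_y){\bf 1}[h\le r-2]
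\]
has conditional mean zero when $V=0$.

Put $\chi=p+{\bf 1}[\text{the slot has at least two hops}]$. Then $|Y|,|Y_0|\le C\chi$ and $\chi\le2$. Restoring $V$ multiplies the normalized conditional density by a factor between $e^{-CU\delta}$ and $e^{CU\delta}$. The conditional mean of $Y_0$ is then at most $CU\delta$ times that of $\chi$ in absolute value. Since $e^{\gamma Y}\le1+\gamma Y+C\gamma^2\chi$, the conditional mean of $e^{\gamma Y}$ is at most that of $1+R$, where
\[
R=C|\gamma|\big\{(|\gamma|+U\delta)\chi+{\bf 1}[h\ge r-1]\big\}.
\]
For a slot that is not small, $R$ is fixed by the conditioning and $e^{\gamma Y}\le1+R$ holds pointwise. Independence now gives $\av{\prod e^{\gamma Y}}\le\av{\prod(1+R)}$.

Let $N$ count the hops in the window on bonds with both ends within distance $r$ of the slot. If $h\ge r-1$ then $N\ge r-1$, because a cluster needs $r$ hops inside this neighborhood in order to leave it. Hence
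\[
\chi\le p+\binom N2,\qquad {\bf 1}[h\ge r-1]\le\binom N{r-1}.
\]
The joint density of hops at $l$ prescribed bonds and times is the time-ordered average of $l$ operators $J(a^\dag a+\text{h.c.})$. By H\"older's inequality for traces it is at most $J^l$. The space-time neighborhoods of different slots are disjoint, so $\av{\prod_i\binom{N_i}{l_i}}\le\prod_i(CJ\delta)^{l_i}$. Expanding the product over slots, we find
\[
\Big\langle\prod(1+R)\Big\rangle\le\big\{1+C|\gamma|[(|\gamma|+U\delta)p+(J\delta)^{r-1}]\big\}^{\cal N},
\]
which proves Eq.~(\ref{count}).

The third step makes the reflection inequality strict. Cut the stripe along the planes $x_1=\frac32$ and $x_1=\frac32+\frac L2$. All $2L^{d-1}$ cut bonds are defects. Let $s^-$ and $s^+$ be the configurations obtained by keeping the left or the right half and reflecting it, and let $Z_\mp$ be their K partition functions. Choose $\cal B$ among the bonds of the first plane with $V_x=V_y=-U/2$, with $x$ on the left. A maximal such set has $|{\cal B}|\ge cL^{d-1}$. For $\gamma>0$ define the sums over slots
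\begin{gather*}
F_-=\gamma p\sum(\bar n_x-\hf),\qquad F_+=\gamma p\sum(\bar n_y-\hf),\\
X=\gamma\sum\xi ,
\end{gather*}
and let $W_\mp(\omega)$ be the weighted integrals of $e^{F_\mp}$ over the two halves.

The essential point is that $X$ depends on $\omega$ only. The inequalities of Jensen and Cauchy--Schwarz therefore give
\begin{align}
Z_{\rm st}\,&e^{2\gamma pm_\beta{\cal N}}\le\int d\omega\,W_-W_+\nonumber\\
&\le\Big[\int d\omega\,W_-^2e^{-X}\int d\omega\,W_+^2e^{X}\Big]^{1/2}\nonumber\\
&=\big[Z_-\av{e^{-\gamma\sum Y}}_-\,Z_+\av{e^{\gamma\sum Y}}_+\big]^{1/2}.
\label{CS}
\end{align}
The last line uses the factorization behind Eq.~(\ref{RP}) and the identities $F_\mp+\Theta F_\mp=\pm\gamma p\sum(\bar n_x-\bar n_y)$.

Take $\gamma=c_1u$ and $\delta=c_1u^\alpha/(J+U)$, with $c_1=\min\{1,m_0/(3C_1)\}$. The bracket in Eq.~(\ref{count}) is then at most $3c_1u$, so both averages in Eq.~(\ref{CS}) are at most $e^{\gamma pm_0u{\cal N}}$. Letting $\beta\to\infty$ and using Eq.~(\ref{pol}), we obtain
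\[
E_{\rm st}-\hf[E(s^-)+E(s^+)]\ge\frac{\gamma pm_0u|{\cal B}|}{\delta}\ge c\kappa L^{d-1}.
\]

This gain comes from a single plane, and Eq.~(\ref{static}) makes it extensive. In the tiling that contains the cut bonds, every dimer of $s^\pm$ is a defect except for those bonds. Thus $D(s^\pm)=|\Lambda|/2-2L^{d-1}$ and $E(s^\pm)\ge E_{\rm st}-4gL^{d-1}$. Together with the last display this gives $4g\ge c\kappa$, and Eq.~(\ref{key}) is proved.

We now restore the Rb tunneling and assume Eq.~(\ref{regime}). The bounds will be uniform in $\beta$, so it suffices to take $T>0$. For small $\rho_0$ we can choose the even number $M$ so that $\rho^{-1/3}\le\kappa\tau_0\le2\rho^{-1/3}$. Call a cell {\it bad} if its dimer is a defect throughout the slab, or if a Rb hop touches it.

The first case consists of two events, and each reflects into a static stripe. A stripe has weight at most $2^{|\Lambda|}e^{-\beta E_{\rm st}}$, while $Z\ge e^{-\beta E_{\rm cb}}$. For these events
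\[
(Z[A^*]/Z)^{1/{\cal M}}\le2e^{-2g\tau_0}.
\]
In the second case $A^*$ requires at least ${\cal M}/2$ hops of Rb. Replacing $J'$ by $tJ'$ with $t\ge1$ multiplies the weight of these histories by at least $t^{{\cal M}/2}$, and multiplies $Z$ by at most $e^{d|\Lambda|\beta tJ'}$. The choice $t=1/(J'\tau_0)$ gives
\[
(Z[A^*]/Z)^{1/{\cal M}}\le e^{2d}(J'\tau_0)^{1/2},
\]
which is trivial if $J'=0$. Equations (\ref{chess}) and (\ref{key}) now yield
\beq
{\rm Prob}(l\text{ given cells are bad})\le\varepsilon^l,\qquad\varepsilon=C\rho^{1/3}.
\label{bad}
\eeq

Statement (i) follows by the Peierls argument. At a fixed time the faces dual to the defects form closed connected contours. If $s_x\ne s_y$, then some contour either has at least $L/2$ faces or encloses exactly one of $x,y$. In both cases there is a contour with $l\ge2d$ faces within distance $Cl$ of $x$ or $y$, and there are at most $C^l$ such contours. At least $l/(2d)$ of its defects belong to one tiling. For small $\rho_0$,
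\[
{\rm Prob}(s_x\ne s_y)\le\sum_{l\ge2d}C^l\varepsilon^{l/(2d)}\le C\varepsilon ,
\]
which gives Eq.~(\ref{AF}).

For the K density put $w=-U\av{\sigma_xs_x}/4$. The free energy is at most $E_{\rm cb}\le E_{\rm st}$ and the entropy is at most $|\Lambda|\ln4$, so
\[
E_{\rm fr}-(dJ'+w)|\Lambda|\le\av H\le E_{\rm st}+T|\Lambda|\ln4 .
\]
Since $\kappa\le Uu$, Eq.~(\ref{pol}) implies $w\ge cUu$ for small $\rho_0$. Hence $-\av{\sigma_xs_y}\ge cu-C\varepsilon$ for all $x,y$. Averaging over $x$ and applying the Cauchy--Schwarz inequality gives Eq.~(\ref{AFK}).

For statement (ii) we enlarge the set of histories. Any $\nu_x$ may now flip, with weight one, at the midpoint of any slab. Such a {\it source} represents the operator $b_x+b_x^\dag$, and reflection positivity is unaffected. If $A$ prescribes the sources of a cell, then $Z[A^*]={\rm Tr}(Pe^{-\tau_0H})^M$, where $P$ is a product of operators $b+b^\dag$ and is unitary. By H\"older's inequality this is at most $Z$. Consequently, for any prescribed set of sources, the histories in which $l$ given source-free cells are bad have weight at most $\varepsilon^lZ$.

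Give each dimer the charge $\nu_x+\nu_y-1\in\{0,\pm1\}$. Group the bad cells and the source cells into components, connected through nearest neighbors in space and time. The two cells involved in a hop lie in one component. So do the two cells on either side of a slab boundary at which their dimer is charged. The total charge of a component therefore changes in time only at its sources.

For $x,y$ in different dimers, $2Z\av{b_x^\dag b_y}$ is the weight of the histories whose only sources are at $x$ and $y$ in the first slab. By periodicity in time both sources lie in one component. They are then joined by a self-avoiding path of $l\ge(|x-y|-3)/2$ bad cells, and there are at most $(2d+2)^l$ such paths. Summing over $l$ with $(2d+2)\varepsilon\le e^{-2}$ gives the first bound in Eq.~(\ref{Mott}).

Next suppose that there are no sources and the total charge is $q\ne0$. Every charged component meets every slab, and together they have at least $|q|$ cells in each slab. Their union with the first slab is a connected set, made of that slab and $l\ge|q|(M-1)$ bad cells. There are at most $C^{l+|\Lambda|}$ such sets. For small $\rho_0$ the probability of charge $q$ is thus at most $C_\Lambda e^{-|q|M}$, with $C_\Lambda$ independent of $\beta$. Letting $\beta\to\infty$ at $\tau_0=\rho_0^{-1/3}/\kappa$ gives ${\cal E}_q-\min_{q'}{\cal E}_{q'}\ge|q|/\tau_0$. This completes the proof of (ii).

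For statement (iii) we follow Kennedy, Lieb and Shastry~\cite{KLS}. Write $a_x^\dag=S_x^1+iS_x^2$ and $n_x-\hf=S_x^3$, and let $e_i=\av{S_x^iS_y^i}$ on a bond, so that $e_1=e_2$. Let $S_k^1=|\Lambda|^{-1/2}\sum_xe^{ik\cdot x}S_x^1$ and $G_k=\av{S_k^1S_{-k}^1}$, and put
\[
\lambda_k=\frac1d\sum_i\cos k_i,\qquad\mu=\frac U{16dJ},\qquad\vartheta=\frac T{4dJ}.
\]
Note that $|w|\le4dJ\mu$.

Apply the particle-hole transformation to both species on one sublattice. The interaction is unchanged, and for each cut $H$ takes the form $H_1\otimes1+1\otimes H_1-\sum_iO_i\otimes O_i$ with real matrices. This is the hypothesis for Gaussian domination~\cite{DLS,ALSSY}, which bounds the Duhamel two-point function $B_k$ of $S_k^1$ by $\vartheta/(1-\lambda_k)$ for $k\ne0$. We also use the inequality $G_k\le B_k+\hf(\beta B_kD_k)^{1/2}$ of Ref.~\cite{DLS}, where
\[
D_k=\av{[S_k^1,[H,S_{-k}^1]]}=4dJ(e_1-\lambda_ke_3)+w .
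\]

Two trial states in the Gibbs variational principle control $e_1$ and $e_3$. First rotate the K spins about the 1-axis by $\pm\pi/2$ on the two sublattices. This keeps the entropy, replaces $e_2$ by $-e_3$, and makes the interaction energy vanish by conservation of the K number. Hence $-e_3\le e_1+2\mu$. Next keep the reduced state of Rb and put K in the product state with $S_x^1=\hf$. The entropy falls by at most $|\Lambda|\ln2$, so
\beq
e_1\ge\tfrac18-\mu-\vartheta\ln2 .
\label{e1}
\eeq

For $\lambda_k\ge0$ we now have $D_k\le4dJ(1+\lambda_k)(e_1+\frac32\mu)$. Insert this into the sum rule $e_1=|\Lambda|^{-1}\sum_k\lambda_kG_k$ and drop the terms with $\lambda_k<0$. Up to an error that vanishes as $L\to\infty$,
\beq
\frac{G_0}{|\Lambda|}\ge e_1-\frac{I_d}2\sqrt{e_1+\tfrac32\mu}-1.52\,\vartheta .
\label{G0}
\eeq
Here $I_d$ is the Brillouin-zone average of $\max(\lambda_k,0)[(1+\lambda_k)/(1-\lambda_k)]^{1/2}$, with $I_2<0.647$ and $I_3<0.350$~\cite{KLS,BU}. The number $1.52$ bounds Watson's integral, the average of $1/(1-\lambda_k)$ for $d=3$. For $d=2$ we have $\vartheta=0$.

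The right side of Eq.~(\ref{G0}) increases with $e_1$ for $e_1>0.03$, so we may insert Eq.~(\ref{e1}). The result exceeds $0.001$ for $d=2$, $\mu\le1/128$, and exceeds $0.007$ for $d=3$, $\mu\le1/24$, $\vartheta\le1/240$. The quantity in Eq.~(\ref{BEC}) equals $2G_0/|\Lambda|$, which proves (iii).

We turn to the trapped soft-core mixture of statement (iv). A ground state satisfies $\av{a_x^\dag[H,a_x]}\ge0$. With $n_*=\max_y\av{n_y}$, this gives
\[
U_{\rm K}\av{n_x(n_x-1)}\le(2dJ+U/2+\eta)\,n_* .
\]
At the maximizing site the left side is at least $U_{\rm K}n_*(n_*-1)$. Hence $n_*\le C$ and $\av{n_x(n_x-1)}\le C\zeta$ everywhere. The same bounds hold for Rb.

Let $H_Q$ collect the terms of Eq.~(\ref{H}) inside $Q$, and let $\Delta$ be the bracket in Eq.~(\ref{trap}). Replace the state in $Q$ by the hard-core checkerboard ground state of the torus of side $\ell$, keeping the reduced state outside. Boundary bonds contribute at most $CJ\ell^{d-1}$ in either state, so $\av{H_Q}\le E_{\rm cb}+C\Delta\ell^d$.

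For a lower bound, map the true ground state to a hard-core state on $Q$. For each site and species, measure whether the occupation exceeds one, and remove those atoms if it does. In the expectation of each K hopping term this replaces $a$ by $\tilde a=|0\rangle\langle1|$. Both $(a-\tilde a)^\dag(a-\tilde a)$ and $n-\tilde a^\dag\tilde a$ are at most $n(n-1)$. Each hopping term therefore changes by at most $CJ\sqrt\zeta$, and each interspecies term rises by at most $CU\zeta$. The intraspecies terms are nonnegative and can be dropped. In the periodic hard-core model with $J'=0$ and $v=v'=0$, the new state thus has energy at most $E_{\rm cb}+C\Delta\ell^d$.

By Eq.~(\ref{static}), averaged over the tilings, that energy is at least $E_{\rm cb}$ plus $g/d$ times the expected number of defects. The map changes the fraction of defects by at most $C\zeta\le C\Delta/\kappa$. Equation (\ref{key}) now gives (iv).

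The order in (i) can be detected in the Rb structure factor, which enters the noise correlations of an expanding cloud~\cite{Noise,Shrestha}. Since $\sum_x(-1)^x\nu_x=\hf\sum_xs_x$, its ground-state peak at $(\pi,\dots,\pi)$ is at least $1-C\rho^{1/3}$ times the peak at zero momentum.

For hard cores this order is entirely a fluctuation effect. At $J'=0$ a product state with $m_x=\av{n_x}-\hf$ has energy at least $\sum_x[2dJ(m_x^2-\frac14)+V_xm_x]$. The minimum of this sum has the same $|m_x|$ on all sites, and a product state then attains it. All Rb configurations are therefore degenerate in the decoupling approximation, whereas Eqs.~(\ref{static}) and (\ref{key}) show that each defect costs at least $c\kappa$.

The second-order estimate of Ref.~\cite{Soyler} places the melting of the checkerboard at $J'\propto U^2/J$ for weak coupling. Equation (\ref{regime}) reaches this scale up to an arbitrarily small power of $U/J$. Our constants are small and have not been optimized, and for $U\gg J$ the condition on $J'$ is stronger than superexchange suggests. We make no claim for the particular soft-core parameters of Ref.~\cite{Shrestha}. With a trap or soft cores, Eq.~(\ref{trap}) gives large AF domains when its terms are small, but long-range order and condensation in that setting remain unproved.

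In summary, the half-filled mixture of heavy and light hard-core bosons has AF long-range order and a Mott gap for the heavy species at every interspecies repulsion, once the heavy tunneling and the temperature are small enough. At moderate repulsion the light species is condensed in the same state. On-site interactions alone thus produce crystalline and off-diagonal long-range order together.

\end{document}
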